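\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\As}{\mathrm{As}}

\begin{document}
\title[Integral test vectors]{Integral test vectors for Asai and exterior square $L$-factors of ramified representations of $\GL_n$}
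\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi$ be an irreducible generic representation of $\GL_n$ over a $p$-adic field, with a non-zero Whittaker function valued in a Dedekind domain $A\supseteq\Z[1/p,\mu_{p^\infty}]$. We prove that its Asai and exterior square zeta-integrals, evaluated at $A$-integral data, span exactly $L(s)A[q^s,q^{-s}]$, where $L(s)$ is the corresponding Langlands $L$-factor. There is no restriction on $n$, on $p$ or on the ramification, and no prime other than $p$ is inverted. Both statements are cases of one theorem on periods which unfold to the Whittaker model. The proof combines a Paley--Wiener theorem for such periods with an interpolation of $L$-factors with monodromy in the integral Bernstein centre of a Levi subgroup.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
Let $F/\mathbf{Q}_p$ be a finite extension with residue cardinality $q$, let $E/F$ be a quadratic \'etale algebra, and let $\pi$ be an irreducible generic representation of $\GL_n(E)$. Form its Whittaker model $\cW(\pi)$ with a character of $E/F$. Flicker \cite{Fl88,Fl93} attaches to $W\in\cW(\pi)$ and $\Phi\in C_c^\infty(F^n)$ the zeta-integral
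\begin{equation}\label{eq:flicker}
Z(W,\Phi;s)=\int_{N_n(F)\backslash\GL_n(F)}W(h)\,\Phi((0,\dots,0,1)h)\,|\det h|^s\,dh .
\end{equation}
For $E=F\times F$ this is the Rankin--Selberg integral. By \cite{JPSS83,Ma09,Ma11} these integrals span $L(\pi,\As,s)\C[q^{\pm s}]$. The integrals of Jacquet--Shalika \cite{JS90}, taken over a Shalika subgroup, play the same role for the exterior square \cite{Jo}.

For congruences and Euler systems one needs to know whether the $L$-factor is reached without denominators. Following an idea of Loeffler, Groutides \cite{Gr25} calls a datum integral if $W$ is a translate of the new vector and $\Phi$ is divisible by the inverse volume of a suitable stabilizer. For tempered representations of $\GL_2\times\GL_2$ and odd $p$, he proves that such data give integral multiples of the $L$-factor. He asks whether the $L$-factor itself is attained, and he poses the same problem for the Asai integral. Loeffler and Zerbes \cite[\S3.4]{LZ} also leave open the existence of integral Asai test data, and this costs them a power of the coefficient prime.

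In \cite{Gr26} Groutides shows that translates of new vectors do not suffice: already for $\GL_2\times\GL_2$ the ideal they produce can be proper and non-principal. For cuspidal representations, test vectors have been built from types in \cite{KM19} (the split case) and \cite{AKMSS} (the Asai case, $p$ odd). Asai integrals over coefficient rings are studied in \cite{DS}. To our knowledge, the integral problem for the Asai factor has remained open even for $n=2$.

\subsection{New results}
We keep the volume condition of \cite{Gr25}, but we allow every integral Whittaker function. Let $H$ be the group over which the zeta-integral is taken. We use any right Haar measure on $H$. On unipotent groups we use measures for which compact open subgroups have volume in $p^\Z$.

\begin{defn}\label{def:int}
Let $A\subseteq\C$ be a ring. A datum $(W,\Phi)$ is \emph{$A$-integral} if $W$ is $A$-valued and $\Phi$ takes values in $\vol(U)^{-1}A$ for some compact open subgroup $U\subseteq H$ fixing both $W$ and $\Phi$.
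\end{defn}

\begin{theorem}\label{thm:A}
Consider either the integral \eqref{eq:flicker}, with $\varrho=\As$, or the Jacquet--Shalika integral for $\GL_n(F)$, $n\geq2$, with $\varrho=\wedge^2$. Let $A\subseteq\C$ be a Dedekind domain containing $\Z[1/p,\mu_{p^\infty}]$. Let $\pi$ be an irreducible generic representation having a non-zero $A$-valued Whittaker function. Then $L(\pi,\varrho,s)^{-1}\in A[q^{-s}]$, and
\[
\mathrm{span}_A\{Z(W,\Phi;s):(W,\Phi)\text{ is $A$-integral}\}=L(\pi,\varrho,s)\,A[q^s,q^{-s}].
\]
In particular, $L(\pi,\varrho,s)$ is a finite sum of zeta-integrals of $A$-integral data.
\end{theorem}

The hypothesis on $\pi$ is necessary, and it holds for local components of cohomological cusp forms (Section \ref{sec:global}). The inclusion of the left side in the right is elementary; the content is the converse. Modulo any prime of $A$, including those dividing $\#\GL_n(\mathbf F_q)$, these integrals generate the reduction of the whole $L$-factor. By contrast, the $\ell$-modular Rankin--Selberg factors of \cite{KM17} can be proper divisors of that reduction.

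We deduce Theorem \ref{thm:A} from a theorem over $\C$. To each period we attach a Schwartz space $\cS$ and an unfolding map $\cU$ from $\cS$ to a space $\widehat\Gamma$ of Whittaker functions. For \eqref{eq:flicker}, $\cS$ is the Schwartz space of $F^n\times^{\GL_n(F)}\GL_n(E)$. Elements of $\widehat\Gamma$ pair with $\cW(\pi)$ to give Laurent series in $Y=q^{-s/2}$.

\begin{theorem}\label{thm:B}
In both cases $\cU$ is injective. Its image consists exactly of those $f\in\widehat\Gamma$ such that $\langle f,W\rangle\in L(\pi,\varrho,s)\C[Y^{\pm1}]$ for all irreducible generic $\pi$ and all $W\in\cW(\pi)$.
\end{theorem}

The proof of Theorem \ref{thm:A} has three steps. First, $\cU$ is a composite of Fourier transforms and restrictions to dense subsets, so $\phi$ is integral whenever $\cU\phi$ is. Second, Theorem \ref{thm:B} recognizes the image of $\cU$ by its poles. Third, we construct an integral $f$ with the permitted poles, from the equivariant Hilbert series of the scheme $\{(\sN,v):\sN v=0\}$. This last step deals with monodromy, which the Bernstein centre of the group itself cannot see.

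Several ideas are borrowed. Unfolding is viewed as a Fourier transform in \cite[\S9.5]{SV}. Defining a vector by prescribing its zeta-integrals goes back to \cite{JPSS81}, and detecting integrality on a restriction is the theme of \cite{MM}. The stratification by monodromy is that of \cite{SZ}. Jacquet modules of integral Whittaker functions are studied in \cite{Ma20}. The scheme above is suggested by the $L$-sheaves of \cite{BZSV}.

\subsection{Future remarks}
Theorems \ref{thm:PW} and \ref{thm:main} apply to any period satisfying Definition \ref{def:period}. We do not prove a statement about Euler systems. To deduce one from Theorem \ref{thm:A}, one must also compare the lattice of integral Whittaker functions with the lattice in \'etale cohomology. This is a global question of the type of Ihara's lemma.

\section{Preliminaries}
\subsection{Whittaker functions}
From now on $E$ is any finite product of finite extensions of $F$, and $G=\GL_n(E)$. Results on general linear groups are applied factor by factor. Let $K=\GL_n(\cO_E)$ and let $N$ be the upper unipotent subgroup. Put $\psi(u)=\psi_E(\sum u_{i,i+1})$, where $\psi_E$ is non-trivial on each factor of $E$. Set
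\[
\deg g=v_F(\mathrm{Nm}_{E/F}\det g),\qquad A_0=\Z[1/p,\mu_{p^\infty}],\qquad R=\overline\Z[1/p].
\]
All Haar measures give open pro-$p$ subgroups volume in $p^\Z$. (The span in Theorem \ref{thm:A} does not depend on the measure on $H$.) A subscript $B$ on a space of functions denotes the $B$-valued ones.

Let $\Gamma=\text{c-}\Ind_N^G\psi^{-1}$. Let $\widehat\Gamma$ consist of the smooth vectors in $\Ind_N^G\psi^{-1}$ whose restriction to each set $\{\deg\leq k\}$ is compactly supported modulo $N$. For $f\in\widehat\Gamma$ and $W\in\Ind_N^G\psi$ put
\[
\langle f,W\rangle=\int_{N\backslash G}f(g)W(g)Y^{\deg g}\,dg\in\C((Y)).
\]
If $f\in\Gamma$, we write $(f,W)$ for its value at $Y=1$. If $W$ is fixed by an open pro-$p$ group $K'$ and $B\supseteq A_0$, then the values of $W$ span the $B$-module $(\Gamma_B^{K'},W)$. We also use \emph{completeness} \cite[\S3]{JPSS81}: an element of $\Gamma$ orthogonal to $\cW(\pi)$ for every irreducible generic $\pi$ is zero. All this applies equally to a standard Levi subgroup $M$, for which we write $\Gamma_M$.

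\subsection{Families of induced representations}
In each inertial class of cuspidal representations, fix a member $\rho$ whose parameter has finite image. Let $o(\rho)$ be the number of $z\in\C^\times$ with $\rho z^{\deg}\simeq\rho$.

A \emph{shape} $\delta$ is a multiset of pairs $(\rho_i,a_i)$, $1\leq i\leq r$, with $\sum a_i\dim\rho_i=n$ over each factor of $E$. Here $\dim\rho$ is the dimension of the parameter. Let $\delta_i$ be the essentially square-integrable representation attached to the segment $[\rho_i|\cdot|^{1-a_i},\dots,\rho_i]$. For $t\in T=(\C^\times)^r$ put
\[
I(t)=\delta_1t_1^{\deg}\times\dots\times\delta_rt_r^{\deg},\qquad \kappa(\delta)=\textstyle\sum a_i^2,\qquad\cO=\C[T].
\]
We realize $I(t)$ on a fixed space by restriction to $K$. The Jacquet integral gives non-zero maps $v\mapsto W_{v,t}$ to $\Ind_N^G\psi$, and $t\mapsto W_{v,t}(g)$ lies in $\cO$. We use the following facts \cite{Ze,JS83}.
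\begin{itemize}
\item $I(t)$ is irreducible exactly when no two segments are linked. This defines a dense open set $T^\circ$, on which the order of the factors is immaterial. Every irreducible generic representation arises in this way. Only finitely many shapes have vectors fixed by a given open subgroup.
\item $I(t)$ is called \emph{standard} if the real exponents of its factors are non-increasing. It then has a unique irreducible quotient, its Langlands quotient. All its other constituents are Langlands quotients for shapes with strictly larger $\kappa$. Moreover $v\mapsto W_{v,t}$ is injective, so the irreducible subrepresentations of $I(t)$ are generic.
\end{itemize}

Let $\varrho$ be an algebraic representation of ${}^LG$, taken with a finite Galois group, on which scalars $y\in\widehat G$ act by $y^d$, with $d\geq1$. Put $X=Y^d=q^{-s}$. For a parameter $(\varphi,\sN)$, the $L$-factor is $\det(1-X\varrho\varphi(\Fr))^{-1}$, computed on the inertia invariants in $\ker\varrho(\sN)$, with $\Fr$ a geometric Frobenius. By the parameter of $I(t)$ we mean the sum of the parameters of its factors. We write $L(I(t))$ or $L(t)$ for its $L$-factor, so $L(t)^{-1}\in\cO[Y]$.

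\begin{lem}\label{lem:baire}
If an element of $\cO((Y))$ specializes to a Laurent polynomial for very general $t$, then it lies in $\cO[Y^{\pm1}]$.
\end{lem}
\begin{proof}
For each $k$, the set where all coefficients beyond the $k$-th vanish is Zariski closed. The variety $T$ is not a countable union of proper closed subsets.
\end{proof}

\subsection{Jacquet modules}\label{sec:jacquet}
Let $P$ be a standard parabolic subgroup with Levi $M$ and opposite $\bar P$. Let $K'\subset K$ be a principal congruence subgroup, and put $K_M=K\cap M$ and $K'_M=K'\cap M$. Let $a\in Z(M)$ strictly contract the unipotent radical of $P$.

Bernstein's stabilization theorem holds for every smooth $\Z[1/p][G]$-module $\cV$ \cite[\S4]{DHKM}. It says that each operator $[K'a^{\pm1}K']$ splits $\cV^{K'}$ into a nilpotent part and a part $\cV_\pm$ on which it is invertible, and that
\[
\cV_+\xrightarrow{\sim}(r_P\cV)^{K'_M},\qquad \cV_-\xrightarrow{\sim}(r_{\bar P}\cV)^{K'_M}.
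\]
Over $\C$, with normalized Jacquet functors, $\cV\mapsto\cV_\pm$ are therefore exact functors carrying commuting actions of $K_M$ and of the Bernstein centre $\fZ_M$.

Suppose $\cV'\times\cV\to\C$ is an invariant pairing. Then each of $\cV'_-$ and $\cV_+$ is orthogonal to the nilpotent complement of the other. By the Casselman--Bernstein pairing \cite[VI.9]{Re},
\begin{equation}\label{eq:adj}
(z^\vee v',v)=(v',zv)\qquad(v'\in\cV'_-,\ v\in\cV_+,\ z\in\fZ_M),
\end{equation}
where $z^\vee(\tau^\vee)=z(\tau)$ for irreducible $\tau$.

\begin{lem}\label{lem:j}
There is an isomorphism $j:\Gamma_M^{K'_M}\to\Gamma_-$ which commutes with $K_M$ and $\fZ_M$ and respects the grading by $\deg$ of the support. It maps $\Gamma_{M,B}^{K'_M}$ onto $(\Gamma_B)_-$ for every ring $R\subseteq B\subseteq\C$.
\end{lem}
\begin{proof}
By \cite[Theorem 2.2]{BH03}, integration over the unipotent radical of $\bar P$, normalized by a square root of the modulus character, gives $r_{\bar P}\Gamma\simeq\Gamma_M$. This defines $j$. The integration respects degrees, and $\Gamma_-$ is graded because it is the image of a power of a homogeneous operator. The integration also maps $\Gamma_B$ into $\Gamma_{M,B}$, and functions supported on the open cell $N\bar P$ show that it maps onto it. Since $r_{\bar P}$ is exact over $\Z[1/p]$, we get $r_{\bar P}\Gamma_B\simeq\Gamma_{M,B}$.
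\end{proof}

\subsection{Types and the integral Bernstein centre}\label{sec:types}
Consider the Bernstein component $\mathfrak s(\rho,c)$ of cuspidal supports $\{\rho z_1^{\deg},\dots,\rho z_c^{\deg}\}$. Its regular functions are the symmetric Laurent polynomials in $x_i=z_i^{o(\rho)}$.

By \cite{SZ} and \cite[Theorem 3.7]{CEG}, there is an irreducible representation $\sigma(\rho,c)$ of the standard maximal compact subgroup with the following property. It occurs in an irreducible representation only if that representation lies in $\mathfrak s(\rho,c)$ and has zero monodromy. It occurs exactly once in each generic representation of this kind.

\begin{lem}\label{lem:centre}
Let $\mathfrak s$ be a component of $M$ which is a product of components $\mathfrak s(\rho,c)$. Suppose $z\in\fZ_M$ is given on $\mathfrak s$ by a Laurent polynomial with coefficients in $R$. If $B\supseteq R$ and $f\in\Gamma_{M,B}$ lies in the dual component, then $z^\vee f\in\Gamma_{M,B}$.
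\end{lem}
\begin{proof}
We may treat one block at a time; let $F'$ be its base field. Let $\fZ^\circ$ be the $R$-algebra generated by the coefficients of the functions $\varphi\mapsto\det(1-u\varphi(w))$, for $w\in W_{F'}$. It is stable under $z\mapsto z^\vee$. By Helm--Moss \cite{HM}, for each $\ell\neq p$ these coefficients lie, up to powers of $q^{1/2}$, in the centre of the category of smooth representations over $W(\overline{\mathbf F}_\ell)$. This holds for every identification of $\C$ with an algebraic closure of the fraction field. Hence $\fZ^\circ$ preserves $\Gamma_{M,R}$, and so it preserves the $B$-span $\Gamma_{M,B}$. It remains to see that $\fZ^\circ$ yields all of $R[x_1^{\pm1},\dots,x_c^{\pm1}]^{S_c}$ on the component.

Identify $\rho$ with its parameter. By \cite[\S1]{BH14}, $\rho=\Ind_{W_{F''}}^{W_{F'}}(\eta\otimes\nu)$, where $\eta$ is irreducible on wild inertia, $W_{F''}$ is the stabilizer of this restriction, and $\nu$ is tame and irreducible. We can take $\eta$ and $\nu$ with finite image. Put $b=\dim\nu$, let $a$ be the residue degree of $F''/F$, and let $w$ be a Frobenius of $F''$. As $\nu$ is induced from a character of the unramified extension of degree $b$, we have $o(\rho)=ab$ and $\det(1-u\nu(w))=1-\zeta u^b$ with $\zeta$ a root of unity.

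Choose a free $R$-lattice stable under $\eta$, and a rank one idempotent $\epsilon$ on it. Wild inertia acts through a finite $p$-group. By Schur orthogonality, some element $\xi_0$ of its group ring over $R$ acts as $\epsilon\eta(w)^{-1}$ on $\eta$ and as zero on the other wild constituents of $\rho$. Then $\xi=\xi_0w$ acts on $\rho$ as $(\epsilon\otimes\nu(w))\oplus0$. So on our component
\[
\det(1-u\varphi(\xi))=\textstyle\prod_i(1-\zeta x_iu^b).
\]
By Amitsur's formula \cite{Am} for the characteristic polynomial of a linear combination, the coefficients on the left lie in $\fZ^\circ$. This gives the elementary symmetric functions of the $x_i$. Using $w^{-1}$ gives those of the $x_i^{-1}$.
\end{proof}

\section{Reinterpreting the zeta-integrals}
\subsection{The general construction}
Let $H\subseteq G$ be the group of points of an algebraic $F$-subgroup, with $\deg H=d\Z$. Let $\chi:H\to p^\Z\mu_{p^\infty}$ be a smooth character. Put $e=(0,\dots,0,1)$, and let $\Omega$ be the closure of $eH$ in $E^n$.

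For $2\leq k\leq n+1$, let $N^k\subseteq N$ consist of the matrices whose first $k-1$ columns are those of the identity. Thus $N^2=N$ and $N^{n+1}=1$. The $k$-th column identifies $N^k/N^{k+1}$ with $E^{k-1}$. Let $V_k\subseteq E^{k-1}$ be the image of $H\cap N^k$, and define a set of row vectors by
\[
\Xi_k=\{\eta\in E^{k-1}:\psi_E(\eta x)=\psi_E(x_{k-1})\text{ for all }x\in V_k\}.
\]
For $W\in\Ind_N^G\psi$ and $\Phi\in C_c^\infty(\Omega)$ put
\[
Z(W,\Phi)=\int_{(H\cap N)\backslash H}W(h)\Phi(eh)\chi(h)^{-1}Y^{\deg h}\,d_rh .
\]

\begin{defn}\label{def:period}
We call $(H,\chi)$ a \emph{Whittaker period representing $\varrho$} if the following hold.
\begin{enumerate}
\item[(W1)] The variety $H\backslash G$ is quasi-affine, and $\chi=\psi$ on $H\cap N$.
\item[(W2)] For $2\leq k\leq n$, the last rows of the elements of $H\cap\GL_{k-1}(E)$ contain a dense subset of $\Xi_k$. Here $\GL_{k-1}$ is embedded in the upper left corner.
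\item[(L)] For every standard $I$, the integrals $Z(W,\Phi)$ with $W\in\cW(I)$ generate the $\C[Y^{\pm1}]$-module $L(I)\C[Y^{\pm1}]$.
\end{enumerate}
\end{defn}

For now assume only (W1) and (W2). Unipotent orbits on quasi-affine varieties are closed, so each $HN^k$ is closed in $G$. Suppose a Whittaker function of given level is non-zero at $g$, and $eg$ is bounded. Then the valuations of all diagonal entries in the Iwasawa decomposition of $g$ are bounded below. If also $\deg g\leq k$, then $g$ lies in a compact set modulo $N$. Hence $Z(W,\Phi)$ is a well-defined element of $\C((X))$. It satisfies
\begin{equation}\label{eq:equiv}
Z(hW,h\Phi)=\chi(h)Y^{-\deg h}Z(W,\Phi).
\end{equation}

Write $d_rh=\Delta(h)d_lh$. Let $\cS$ be the space of locally constant functions $\phi$ on $\Omega\times G$, compactly supported modulo $H$, such that
\[
\phi(vh^{-1},hg)=\chi(h)^{-1}\Delta(h)\phi(v,g).
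\]
The group $G$ acts by right translation. Define
\[
\cU\phi(g)=\int_{(H\cap N)\backslash N}\phi(e,ug)\psi(u)\,du .
\]
The integrand has compact support, and $eg$ is bounded on the support of $\cU\phi$. So $\cU$ is a $G$-map $\cS\to\widehat\Gamma$. We write $\cK$ for its image.

\begin{prop}\label{prop:unfold}
Every value of $\phi\in\cS$ is an $A_0$-linear combination of values of $\cU\phi$. Hence $\cU$ is injective, and for any ring $B\supseteq A_0$ the function $\phi$ is $B$-valued if $\cU\phi$ is.
\end{prop}
\begin{proof}
Put $\phi_k(g)=\int_{(H\cap N^k)\backslash N^k}\phi(e,ug)\psi(u)\,du$, so that $\phi_2=\cU\phi$ and $\phi_{n+1}=\phi(e,\cdot)$. Since $eH$ is dense in $\Omega$, every value of $\phi$ is an $A_0^\times$-multiple of a value of $\phi_{n+1}$. It thus suffices to express $\phi_{k+1}(g)$ through values of $\phi_k$.

Let $u(x)\in N^k$ have $x\in E^{k-1}$ in column $k$ and no other off-diagonal entries. For $\eta\in\Xi_k$, let $\psi_\eta$ be the character of $N^k$ which equals $\psi$ on $N^{k+1}$ and sends $u(x)$ to $\psi_E(\eta x)$. Consider
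\[
c(\eta)=\int_{(H\cap N^k)\backslash N^k}\phi(e,ug)\psi_\eta(u)\,du=\int_{E^{k-1}/V_k}\phi_{k+1}(u(x)g)\psi_E(\eta x)\,dx .
\]
Up to a translation in $\eta$, this is the Fourier transform of the Schwartz function $\phi_{k+1}(u(x)g)\psi_E(x_{k-1})$ on $E^{k-1}/V_k$. So $c$ is locally constant with compact support. By Fourier inversion, $\phi_{k+1}(g)$ is a $\Z[1/p]$-linear combination of its values.

If $\eta$ is the last row of $h\in H\cap\GL_{k-1}(E)$, then $\psi_\eta(u)=\psi(huh^{-1})$ and $eh=e$. Changing variables gives $c(\eta)\in A_0^\times\phi_k(hg)$. By (W2) and local constancy, every value of $c$ is of this form.
\end{proof}

\subsection{The reduction}
\begin{lem}\label{lem:data}
Let $\cW\subseteq\Ind_N^G\psi$ be a subrepresentation, and let $A_0\subseteq B\subseteq\C$ be a ring.
\begin{enumerate}
\item If $(W,\Phi)$ is $B$-integral, then $Z(W,\Phi)\in B((X))$.
\item Let $\sum\phi_i\otimes W_i\in\cS\otimes\cW$ be invariant under a compact open subgroup $J\subset G$, with all $\phi_i$ and $W_i$ being $B$-valued. Then
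\[
\vol(J)^{-1}\sum_i\langle\cU\phi_i,W_i\rangle=\sum_\alpha Y^{m_\alpha}Z(W_\alpha,\Phi_\alpha)
\]
for finitely many integers $m_\alpha$ and $B$-integral data $(W_\alpha,\Phi_\alpha)$ with $W_\alpha\in\cW$.
\item The series $\langle f,W\rangle$, for $f\in\cK$ and $W\in\cW$, generate the same $\C[Y^{\pm1}]$-module as the zeta-integrals of $\cW$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Replacing $U$ by $U\cap\ker\chi$ changes its volume by a power of $p$. The integrand is then constant on each double coset $(H\cap N)hU$, and the image of this coset in $(H\cap N)\backslash H$ has volume in $p^\Z\vol(U)$.

(2) Put $\boldsymbol\phi=\sum\phi_iW_i:\Omega\times G\to\cW_B$. Then $\boldsymbol\phi(v,gk)=k^{-1}\boldsymbol\phi(v,g)$ for $k\in J$, and
\[
\sum_i\langle\cU\phi_i,W_i\rangle=\int_{(H\cap N)\backslash G}[\boldsymbol\phi(e,g)](g)\,Y^{\deg g}\,dg .
\]
The integrand is right $J$-invariant and supported on finitely many sets $Hg_0J$. Put $H_0=H\cap g_0Jg_0^{-1}$ and $D(v)=g_0\boldsymbol\phi(v,g_0)$. The set $Hg_0J$ contributes
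\[
\frac{\vol(J)}{\vol(H_0)}\,Y^{\deg g_0}\sum_{W\neq0}Z(W,\mathbf 1_{D^{-1}(W)}),
\]
a finite sum. For $h\in H_0$ we have $D(vh)=\chi(h)h^{-1}D(v)$. So $H_0$ permutes the level sets of $D$, and by \eqref{eq:equiv} the terms in one orbit are equal. If $U'$ is the stabilizer of $D^{-1}(W)$, the orbit contributes $\vol(J)Y^{\deg g_0}Z(W,\vol(U')^{-1}\mathbf 1_{D^{-1}(W)})$. This datum is $B$-integral, since it is fixed by $U'\cap\ker\chi$, which has $p$-power index in $U'$.

(3) One inclusion is (2) with $B=\C$. For the other, given $(W,\Phi)$, take $J$ small. Let $\phi$ be the $J$-invariant function supported on $\Omega\times HJ$ with $\phi(\cdot,1)=\Phi$. Then $\langle\cU\phi,W\rangle$ is a non-zero constant times $Z(W,\Phi)$.
\end{proof}

By Proposition \ref{prop:unfold} and Lemma \ref{lem:data}, our problem reduces to the following one. \emph{Find a $J$-invariant tensor $\sum F_i\otimes W_i$ of integral functions $F_i\in\cK$ and $W_i\in\cW(\pi)$ such that $\sum\langle F_i,W_i\rangle$ is a unit times $\vol(J)L(\pi)$.}

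\subsection{The examples}
\begin{prop}\label{prop:examples}
The integrals of Theorem \ref{thm:A} come from Whittaker periods representing $\As$ and $\wedge^2$, with $d=2$.
\end{prop}
\begin{proof}
\emph{Exterior square.} Here $E=F$, and $n=2r$ or $2r+1$. Let $H$ be the centralizer of the sum of elementary matrices $\sum_{i\leq r}E_{2i-1,2i}$, intersected with the stabilizer of $e$ when $n$ is odd. Then $H\backslash G$ is an orbit in a linear representation, so it is quasi-affine. Order the basis as $1,3,\dots,2r-1$, then $2,4,\dots,2r$, then $2r+1$. The elements of $H$ become
\[
\begin{bmatrix}g&b\\&g\end{bmatrix},\qquad\text{respectively}\qquad\begin{bmatrix}g&b&y\\&g&\\&&1\end{bmatrix}.
\]
Take $\chi=\psi_F(\tr bg^{-1})$, respectively $\chi=\psi_F(\tr bg^{-1})|\det g|$. Then (W1) holds, and $Z$ is the Jacquet--Shalika integral, up to translating $W$ by a permutation matrix.

Each $V_k$ consists of the columns supported in the odd rows. For $k=2i$, the set $\Xi_k$ consists of the last rows of the elements $1+\sum_{j<i}\eta_jE_{2i-1,2j}$ of $H\cap\GL_{k-1}$. For $k=2i+1$, it consists of the rows supported in the even positions. All non-zero such rows arise from $g\in\GL_i(F)$, $b=0$, $y=0$. This proves (W2). Condition (L) is the main result of \cite{Jo}.

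\emph{Asai.} Take $H=\GL_n(F)$, $\chi=1$, and $\psi_E$ trivial on $F$. Then $V_k=F^{k-1}$ and $\Xi_k=F^{k-1}$, so (W1) and (W2) hold. For $E=F\times F$, condition (L) follows from \cite[\S\S8--9]{JPSS83} and the local Langlands correspondence. For $E$ a field it holds for irreducible $I$ by \cite[Theorem 5.3]{Ma11}. We recall how the argument of \cite[\S9]{JPSS83} gives the remaining cases; compare \cite{Ma09}.

For $m<n$, the integrals
\[
\int_{N_m(F)\backslash\GL_m(F)}W(\mathrm{diag}(h,1))|\det h|^{s-n+m}\,dh
\]
are zeta-integrals, up to constants. For $m=n-1$, concentrate $\Phi$ near $e$. To lower $m$, average $W$ over column $m+1$ so as to concentrate the last row of $h$ near $(0,\dots,0,1)$. The case $m=0$ shows that $Z$ never vanishes identically on $I(t)$.

By Lemma \ref{lem:baire}, $Z(W_{v,t},\Phi)/L(t)\in\cO[Y^{\pm1}]$, and the same holds for the dual integrals. On $T^\circ$ these normalized integrals are related by the functional equation \cite{Fl93,Ka}, with a factor $\varepsilon(t)X^a$ where $\varepsilon$ is rational. By the non-vanishing just noted, $\varepsilon$ has no zeros or poles. So the functional equation holds for all $t$.

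Now let $I=\tau_1|\cdot|_E^{u_1}\times\dots\times\tau_l|\cdot|_E^{u_l}$, with $\tau_i$ tempered, $u_1>\dots>u_l$ and $l\geq2$. Its integrals generate $Q(s)L(I)\C[X^{\pm1}]$ for some $Q\in\C[X^{\pm1}]$. Let $I'$ be obtained by omitting the first factor. By \cite[(9.1)]{JPSS83}, the integrals displayed above include all the zeta-integrals of $I'$. By induction on $l$, $Q$ divides $L(I')/L(I)$, so its zeros satisfy $\Re s\leq-u_1-u_l$. The same argument for the dual standard module, combined with the functional equation, gives $\Re(1-s)\leq u_1+u_l$ at these zeros. The two inequalities are incompatible, so $Q$ is a unit.
\end{proof}

\section{Proving the reduced problem}
Fix a Whittaker period representing $\varrho$.

\subsection{Isolating a shape}\label{sec:shape}
Given a shape $\delta$, put $n_{\rho,k}=\#\{i:\rho_i=\rho,\ a_i\geq k\}$. Let $P$ be a standard parabolic whose Levi $M$ has one block of size $n_{\rho,k}\dim\rho$ for each pair $(\rho,k)$. For fixed $\rho$, order the blocks by increasing $k$. Put
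\[
\mathfrak s=\textstyle\prod\mathfrak s(\rho,n_{\rho,k}),\qquad\sigma=\boxtimes\,\sigma(\rho,n_{\rho,k}),
\]
and choose $K'$ so that $K'_M$ acts trivially on $\sigma$. Let $\Theta^+(\cV)$ be the $\sigma$-isotypic part of $\cV_+$, and let $\Theta^-(\cV)$ be the $\sigma^\vee$-isotypic part of $\cV_-$. These functors are exact. For admissible $\cV$, the space $\Theta^-(\cV^\vee)$ is dual to $\Theta^+(\cV)$.

Let $\mathfrak u$ be the Lie algebra of the unipotent radical of the dual parabolic $\widehat P$. Let $\Sigma$ be the finite group of automorphisms of $T$ generated by the permutations of equal pairs $(\rho_i,a_i)$ and by the multiplications of $t_i$ by $o(\rho_i)$-th roots of unity.

\begin{lem}\label{lem:shape}
Let $I'(t)$ be the family attached to a shape $\delta'$.
\begin{enumerate}
\item Every character of $\fZ_M$ on $\Theta^+(I'(t))$ is given by a semisimple parameter $\varphi\in\mathfrak s$ such that the parameter of $I'(t)$ is $(\varphi,\sN)$ with $\sN\in\mathfrak u$. For very general $t$ the action of $\fZ_M$ is semisimple.
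\item If $\delta'\neq\delta$ and $\kappa(\delta')\geq\kappa(\delta)$, then $\Theta^+(I'(t))=0$.
\item We have $\Theta^+(I(t))\simeq\sigma$. If $\varphi(t)$ is the character of $\fZ_M$ on it, then every element of $\cO^\Sigma$ has the form $t\mapsto z(\varphi(t))$ with $z\in\fZ_M$.
\item $\Theta^+$ does not kill any Langlands quotient of shape $\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
By the geometric lemma and \cite[9.5]{Ze}, $r_PI'(t)$ is glued from pieces indexed by the ways of cutting each segment into consecutive subsegments. There is one subsegment, possibly empty, for each block, starting from the top of the segment. On a given block, the piece is the product of the subsegments it receives. Its restriction to $K_M$ is independent of $t$.

By Section \ref{sec:types}, a piece contains $\sigma$ exactly when each block $(\rho,k)$ receives only subsegments consisting of a single twist of $\rho$, and it then contains $\sigma$ once. In that case the monodromy carries each member of a segment to the next higher member, which lies in an earlier block. For very general $t$, different pieces have different cuspidal supports. This proves (1).

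For each $\rho$, these pieces correspond to $0$--$1$ matrices with row sums $a'_i$ and column sums $n_{\rho,k}$. By the Gale--Ryser theorem, such a matrix exists only if $(a'_i)$ is dominated by $(a_i)$, and it is unique when the two partitions agree. Strict dominance strictly increases the sum of squares. This gives (2) and the first claim of (3).

In the unique piece for $\delta$, block $(\rho,k)$ receives the $k$-th member of every $\rho$-segment of length at least $k$. So $\fZ_M$ yields the power sums $\sum t_i^{m\,o(\rho)}$, $m\in\Z$, taken over $\rho_i=\rho$, $a_i\geq k$. Their differences are the power sums over $a_i=k$, and these generate $\cO^\Sigma$. Finally, by (2) the functor $\Theta^+$ kills all other constituents of a standard module of shape $\delta$. So (4) follows from (3).
\end{proof}

\subsection{The Paley--Wiener theorem}
Let $\cK^\sharp$ be the space of $f\in\widehat\Gamma$ with $\langle f,\cW(\pi)\rangle\subseteq L(\pi)\C[Y^{\pm1}]$ for all irreducible generic $\pi$. By Lemma \ref{lem:baire}, it is enough to impose this condition on very general members of each family.

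\begin{thm}\label{thm:PW}
We have $\cK=\cK^\sharp$.
\end{thm}
\begin{proof}
The inclusion $\cK\subseteq\cK^\sharp$ follows from (L) and Lemma \ref{lem:data}(3). For $f\in\cK^\sharp$ and any shape, Lemma \ref{lem:baire} lets us define
\[
\hat f(t)(v)=L(t)^{-1}\langle f,W_{v,t}\rangle\big|_{Y=1}.
\]
This is regular in $t$, and $f\mapsto\hat f(t)$ is a $G$-map to $I(t)^\vee$. The value at another $Y$ is $\hat f(Yt)(v)$. So $\hat f=0$ if and only if $\langle f,W_{v,t}\rangle=0$ for all $v$ and $t$. For $t\in T^\circ$ we may regard $\hat f(t)$ as a linear form on $\cW(I(t))$. As such, it depends only on the isomorphism class of $I(t)$.

Only finitely many shapes have $\hat f\neq0$. If there are none, then $f=0$ by completeness, applied in each degree. Otherwise choose such a shape $\delta$ with $\kappa(\delta)$ maximal. Then $f$ lies in the space $\cK^\sharp_\delta$ of elements of $\cK^\sharp$ whose transforms vanish for all $\delta'\neq\delta$ with $\kappa(\delta')\geq\kappa(\delta)$.

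Let $\cK_0\subseteq\cK$ be the subrepresentation generated by $\Theta^-(\cK)$. By Lemma \ref{lem:shape}(2), $\cK_0\subseteq\cK^\sharp_\delta$. We will find $f_0\in\cK_0$ with $\hat f_0=\hat f$ for the shape $\delta$. Replacing $f$ by $f-f_0$ then proves the theorem, by induction on the maximal $\kappa$ and on the number of shapes attaining it.

\emph{Step 1: forced zeros.} Fix $t_0\in T$. Order the segments so that the induced representation $I^+(t_0)$ is standard, and group together the segments with equal real exponent at $t_0$. Let $I^-(t)$ be obtained by reversing the order of these groups. We use superscripts $\pm$ for the two orderings.

For $t$ close to $t_0$, the product of each group is irreducible. Hence $I^+(t)$ and $I^-(t)^\vee$ are isomorphic to standard modules. The intertwining operator $\mathcal M(t):I^+(t)\to I^-(t)$ is regular near $t_0$, and its image is the Langlands quotient. By Shahidi's formula for the local coefficient \cite{Sh},
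\begin{equation}\label{eq:shahidi}
W^-_{\mathcal M(t)v,t}=D(t)W^+_{v,t},\qquad D(t)=(\text{unit})\prod\frac{L(0,\delta_it_i^{\deg}\times(\delta_jt_j^{\deg})^\vee)}{L(1,(\delta_it_i^{\deg})^\vee\times\delta_jt_j^{\deg})}.
\end{equation}
The product runs over the pairs $i<j$ which are interchanged. The numerators are units at $t_0$, since $\delta_it_i^{\deg}$ has the larger exponent there. Rankin--Selberg factors of two segments have simple poles \cite[(8.2)]{JPSS83}, and different pairs involve different ratios $t_i/t_j$. Hence $D$ is a squarefree element of the local ring $\cO_{t_0}$.

Suppose $t$ is close to $t_0$ and $D(t)=0$. By \eqref{eq:shahidi} the Langlands quotient is not generic, so the generic constituent $\pi'$ has a shape with larger $\kappa$. As $I^-(t)^\vee$ is standard, $\pi'$ is a quotient of $I^-(t)$. Therefore every $W^-_{v,t}$ lies in $\cW(\pi')$. It follows that $\hat f_1^-(t)=0$ for all $f_1\in\cK^\sharp_\delta$. Since $D$ is squarefree, we can write
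\[
\hat f_1^-=D\tilde f_1\quad\text{with $\tilde f_1$ regular at $t_0$},\qquad\text{and then}\qquad \hat f_1^+(t)=\tilde f_1(t)\circ\mathcal M(t).
\]

\emph{Step 2: local generation.} By (L), the map $\cK\to I^+(t_0)^\vee$ is non-zero. Its image therefore contains the unique irreducible subrepresentation, which is dual to the Langlands quotient. By Lemma \ref{lem:shape}(4) and exactness, the map is non-zero on $\Theta^-(\cK)$, hence on $\cK_0$.

Consequently the subrepresentation $\{\tilde f_1(t_0):f_1\in\cK_0\}$ of the standard module $I^-(t_0)^\vee$ is not killed by $\mathcal M(t_0)^\vee$. The kernel of $\mathcal M(t_0)^\vee$ is the unique maximal proper subrepresentation, so this subrepresentation is all of $I^-(t_0)^\vee$. Apply Nakayama's lemma at a level fixing $f$. We find $b\in\cO$ with $b(t_0)\neq0$ and
\begin{equation}\label{eq:comb}
b\hat f=\textstyle\sum_ib_i\hat f_i,\qquad b_i\in\cO,\ f_i\in\cK_0 .
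\end{equation}
On $T^\circ$ this is an identity of linear forms on $\cW(I(t))$. So it does not depend on the ordering.

\emph{Step 3: descent.} The elements $b$ admitting a relation \eqref{eq:comb} form an ideal of $\cO$ with no zeros, so we can take $b=1$. The sections $\hat f$ and $\hat f_i$ are $\Sigma$-invariant on $T^\circ$. After averaging over $\Sigma$, we may assume $b_i\in\cO^\Sigma$.

If $f_1\in\Theta^-(\cK)$ and $z\in\fZ_M$, then \eqref{eq:adj} shows that the transform of $z^\vee f_1$ is $z(\varphi(t))\hat f_1(t)$. By Lemma \ref{lem:shape}(3), the transforms of elements of $\cK_0$ therefore form an $\cO^\Sigma$-module. This module contains $\hat f$, as required.
\end{proof}

Together with Propositions \ref{prop:unfold} and \ref{prop:examples}, this proves Theorem \ref{thm:B}.

\subsection{Interpolating the $L$-factor}
Keep the notation of Section \ref{sec:shape}. Write $\varphi_z$ for the point of $\mathfrak s$ at which the cuspidal representations $\rho$ are twisted by the coordinates of $z$.

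\begin{prop}\label{prop:lambda}
There are regular functions $\lambda_k$ on $\mathfrak s$, for $k\geq0$, with the following properties.
\begin{enumerate}
\item $\lambda_k(\varphi_z)$ is a Laurent polynomial in $z$ with coefficients in $R$, homogeneous of degree $dk$.
\item If $(\varphi,\sN)$ is a parameter with $\varphi\in\mathfrak s$ and $\sN\in\mathfrak u$, then $\sum_k\lambda_k(\varphi)X^k\in L(\varphi,\sN)\C[X]$.
\item $\sum_k\lambda_k(\varphi(t))X^k=L(t)$ for all $t\in T$.
\end{enumerate}
\end{prop}
\begin{proof}
As parameters into ${}^LM$, the $\varphi_z$ can be taken to agree on inertia and to satisfy $\varphi_z(\Fr)=z\varphi_1(\Fr)$. Here $\varphi_1$ has finite image, and $z$ runs over a torus centralizing it. Let $\mathfrak n$ and $\mathsf V$ be the inertia invariants in $\mathfrak u$ and in $\varrho$. Consider the scheme and the automorphism
\[
\mathcal Z=\{(\sN,v)\in\mathfrak n\times\mathsf V:\varrho(\sN)v=0\},\qquad
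\theta_z(\sN,v)=\bigl(q\,\mathrm{Ad}(\varphi_z(\Fr))\sN,\ \varrho\varphi_z(\Fr)v\bigr).
\]
The fixed points of $\theta_z$ in $\mathfrak n$ are exactly the $\sN\in\mathfrak u$ for which $(\varphi_z,\sN)$ is a parameter. Put $S=\C[\mathfrak n]$, and grade $C=\C[\mathcal Z]=\bigoplus C_k$ by the degree in $v$. Each $C_k$ is a finitely generated $S$-module. Writing $\C_\sN$ for the residue field of $S$ at $\sN$, define
\[
\lambda_k(\varphi_z)=\sum_i(-1)^i\tr\bigl(\theta_z^*\mid\Tor_i^S(C_k,\C_0)\bigr).
\]
This depends only on the $\widehat M$-conjugacy class of $\varphi_z$. The Tor groups are finite-dimensional subquotients of the Koszul complex $C_k\otimes\bigwedge\mathfrak n^*$. On it, each eigenvalue of $\theta_z^*$ is the product of a root of unity, a power of $q$, and a monomial in $z$ of degree $dk$. This proves (1).

Let $\sN$ be a fixed point of $\theta_z$. As $\theta_z$ is semisimple, the minimal graded free resolution $S\otimes E_\bullet$ of $C_k$ can be chosen equivariant. Its fibres at $0$ and at $\sN$ are equivariant complexes with the same terms $E_\bullet$. So we may replace $\C_0$ by $\C_\sN$ in the definition of $\lambda_k$. Now $\Tor_i^S(C,\C_\sN)$ is a finitely generated graded equivariant module over
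\[
C\otimes_S\C_\sN=\C[\ker(\varrho(\sN)|\mathsf V)].
\]
By the syzygy theorem, its graded trace is a polynomial times the graded trace of this polynomial ring. The latter trace is $L(\varphi_z,\sN)$. This proves (2).

For (3), let $\sN$ be the monodromy of $I(t)$. The centralizer of inertia in $\widehat G$ is a product of general linear groups, each belonging to some $\rho$. In such a factor, $\mathfrak n$ is the nilradical with block sizes $n_{\rho,1}\geq n_{\rho,2}\geq\cdots$, and the Jordan type of $\sN$ is the transposed partition. So $\sN$ is a Richardson element: the closure of its orbit under this centralizer contains $\mathfrak n$. Hence the rank of $\varrho(\cdot)$ on $\mathsf V$ is maximal at $\sN$, and constant nearby. Thus $\mathcal Z$ is a vector bundle over a neighbourhood of $\sN$ in $\mathfrak n$. The higher Tor groups at $\sN$ vanish, which gives (3).
\end{proof}

\subsection{The main result}
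\begin{thm}\label{thm:main}
Let $(H,\chi)$ be a Whittaker period representing $\varrho$, and let $A_0\subseteq A\subseteq\C$ be a Dedekind domain. Let $\pi$ be irreducible and generic, with $\cW(\pi)_A\neq0$. Then $L(\pi)^{-1}\in A[X]$, and the zeta-integrals of $A$-integral data span $L(\pi)A[X^{\pm1}]$ over $A$.
\end{thm}
\begin{proof}
Write $\cW=\cW(\pi)$. For $A\subseteq B\subseteq\C$, let $\mathfrak I_B$ be the $B$-span of the zeta-integrals of $B$-integral data. By \eqref{eq:equiv} it is a $B[X^{\pm1}]$-module.

\emph{Step 1: change of coefficients.} Since $\pi$ is irreducible, $\cW_A$ spans $\cW$. By averaging, the invariants of an open pro-$p$ subgroup have a $\C$-basis $W_1,\dots,W_r$ of $A$-valued functions. The vectors $(W_i(g))_i$, $g\in G$, span a finitely generated projective submodule $\Lambda\subseteq A^r$. The $B$-valued invariants are then $\mathrm{Hom}_A(\Lambda,B)$. Hence $\cW_B=\cW_A\otimes_AB$, and the values of any $W\in\cW$ span a finitely generated $B$-module. As $B$ is flat over $A$, also $\cW_B^U=\cW_A^U\otimes_AB$ for compact $U$. Therefore $\mathfrak I_B=B\,\mathfrak I_A$.

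Fix a maximal ideal $\mathfrak m$ of $A$, and a valuation ring $B$ of $\C$ dominating $A_\mathfrak m$. It contains $R$. In Steps 2 and 3 we show that $L(\pi)\in\mathfrak I_B$. Let $\delta$ be the shape of $\pi$, and use the notation of Section \ref{sec:shape}.

\emph{Step 2: an invariant tensor on $M$.} To $W\in\Theta^+(\cW)$ attach the $K'_M$-invariant Whittaker function $w$ on $M$ defined by $(f,w)=(jf,W)$. The map $W\mapsto w$ commutes with $K_M$. By Section \ref{sec:jacquet},
\[
(\Gamma_B^{K'},W)=((\Gamma_B)_-,W)=(\Gamma_{M,B}^{K'_M},w).
\]
So the values of $W$ and of $w$ span the same $B$-module. It is finitely generated, hence generated by one value of $w$. We can therefore choose a $B$-valued $W_0\in\Theta^+(\cW)$ with $w_0(m)=1$ for some $m\in M$.

Put $N_M=N\cap M$. Average $W_0$ over the pro-$p$ group $K_M\cap m^{-1}N_Mm$ against the character $u\mapsto\psi(mum^{-1})^{-1}$. This preserves both properties, and gives $uW_0=\psi(mum^{-1})W_0$ on that group. Hence the formula
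\[
\mathbf f(umk)=\psi(u)^{-1}k^{-1}W_0\qquad(u\in N_M,\ k\in K_M)
\]
defines a function on $N_MmK_M$, which we extend by zero to $M$.

The $B$-span of $K_MW_0$ is free. Choose a basis $(W_i)$ and write $\mathbf f=\sum f_iW_i$. Then $\sum f_i\otimes W_i$ is $K_M$-invariant. So the $f_i\in\Gamma_{M,B}$ are $\sigma^\vee$-isotypic, and they lie in the component dual to $\mathfrak s$. They are supported in degree $k_0=\deg m$. The function $\sum f_iw_i$ equals $w_0(m)=1$ on $N_MmK_M$, so
\begin{equation}\label{eq:unit}
\sum_i(jf_i,W_i)=\vol(N_M\backslash N_MmK_M)\in p^\Z\vol(K_M)=p^\Z\vol(J),\qquad J=K_MK'.
\end{equation}

\emph{Step 3: inserting the $L$-factor.} Regard $\lambda_k$ as an element of $\fZ_M$ supported on $\mathfrak s$. By Lemma \ref{lem:centre}, $\lambda_k^\vee f_i$ is $B$-valued. It is supported in degree $k_0+dk$. Indeed, let $w'$ be a Whittaker function of an irreducible generic representation of $M$. By homogeneity, $(\lambda_k^\vee f_i,w'y^{\deg})$ is a constant times $y^{k_0+dk}$, and completeness shows that the components in other degrees vanish. By Lemma \ref{lem:j},
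\[
F_i=\sum_{k\geq0}j(\lambda_k^\vee f_i)
\]
is therefore a $B$-valued element of $\widehat\Gamma$, and $\sum F_i\otimes W_i$ is $J$-invariant.

Let $\pi'$ be irreducible and generic, let $W'\in\cW(\pi')$, and let $W''$ be its projection to $\Theta^+(\cW(\pi'))$. By \eqref{eq:adj},
\begin{equation}\label{eq:F}
\langle F_i,W'\rangle=Y^{k_0}\sum_k(jf_i,\lambda_kW'')X^k .
\end{equation}
Suppose $\pi'$ is very general in its family. Then Lemma \ref{lem:shape}(1) and Proposition \ref{prop:lambda}(2) show that \eqref{eq:F} lies in $L(\pi')\C[Y^{\pm1}]$. Thus $F_i\in\cK^\sharp$, and Theorem \ref{thm:PW} gives $F_i=\cU\phi_i$. By Proposition \ref{prop:unfold}, the $\phi_i$ are $B$-valued and $\sum\phi_i\otimes W_i$ is $J$-invariant.

For $\pi'=\pi$, Proposition \ref{prop:lambda}(3) together with \eqref{eq:unit} and \eqref{eq:F} gives
\[
\vol(J)^{-1}\sum_i\langle\cU\phi_i,W_i\rangle\in p^\Z\,Y^{k_0}L(\pi).
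\]
By Lemma \ref{lem:data}(2), $L(\pi)$ is a finite sum of terms $Y^{m_\alpha}Z(W_\alpha,\Phi_\alpha)$ with $B$-integral data. Both $L(\pi)$ and the zeta-integrals are series in $X=Y^d$, so we may discard the terms with $d\nmid m_\alpha$. Hence $L(\pi)\in\mathfrak I_B$.

\emph{Step 4: descent to $A$.} Let $k_A$ be the fraction field of $A$. By Lemma \ref{lem:data}(1), the elements of $\mathfrak I_A$ lie in $A((X))\cap\C(X)\subseteq k_A(X)$. They generate $L(\pi)\C[X^{\pm1}]$, so $L(\pi)\in k_A(X)$. By Step 3, the coefficients of its power series lie in $B\cap k_A=A_\mathfrak m$ for every $\mathfrak m$. Thus $L(\pi)\in1+XA[[X]]$ and $L(\pi)^{-1}\in A[X]$.

It follows that $\mathfrak a=L(\pi)^{-1}\mathfrak I_A$ is an ideal of $A[X^{\pm1}]$. By Steps 1 and 3, $(A[X^{\pm1}]/\mathfrak a)\otimes_AB=0$. Since $B$ is faithfully flat over $A_\mathfrak m$ and $\mathfrak m$ is arbitrary, $\mathfrak a$ is the unit ideal.
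\end{proof}

Theorem \ref{thm:A} follows from Theorem \ref{thm:main} and Proposition \ref{prop:examples}.

\section{An application to cusp forms}\label{sec:global}
Let $\mathbf E/\mathbf F$ be a quadratic extension of number fields, and let $\Pi$ be a cohomological cuspidal automorphic representation of $\GL_n(\mathbf A_\mathbf E)$. Fix a non-trivial character of $\mathbf A_\mathbf E/(\mathbf E+\mathbf A_\mathbf F)$. Let $S$ be a finite set of rational primes outside which $\Pi$, the extension and this character are unramified. By \cite{Cl}, the finite part of $\Pi$ is defined over a number field $\mathbf Q(\Pi)$.

Let $A$ be the integral closure of $\Z[S^{-1}]$ in $\mathbf Q(\Pi)(\mu_{p^\infty}:p\in S)$. Primes outside $S$ are unramified and finitely decomposed in this cyclotomic extension, so $A$ is a Dedekind domain. Write $I(W,\Phi;s)$ for Flicker's period \cite{Fl88} of the cusp form with Whittaker function $W$ against the Eisenstein series attached to $\Phi$. For factorizable data it is the product of the local integrals \eqref{eq:flicker}.

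\begin{thm}
There are finitely many factorizable data $(W_\alpha,\Phi_\alpha)$ over the finite ad\`eles, $A$-integral above $S$ and normalized unramified elsewhere, such that for every archimedean datum
\[
\sum_\alpha I(W_\infty\otimes W_\alpha,\Phi_\infty\otimes\Phi_\alpha;s)=Z(W_\infty,\Phi_\infty;s)\prod_{v<\infty}L(\Pi_v,\As,s).
\]
\end{thm}
\begin{proof}
By Theorem \ref{thm:A} and the unramified computation, it suffices to find a non-zero $A$-valued Whittaker function at each place $v$ above $p\in S$. The Kirillov model contains all functions on the mirabolic subgroup which are smooth, $\psi$-equivariant and compactly supported modulo $N$. Choose $W\in\cW(\Pi_v)$ whose restriction is a non-zero such function with values in $\Z[\mu_{p^\infty}]$.

The function $W$ is determined by this restriction. Hence it is fixed by $\mathrm{Aut}(\C/k_A)$, so it is $k_A$-valued. For $\ell\notin S$ and any isomorphism $\C\simeq\overline{\mathbf Q}_\ell$, the representation $\Pi_v$ is integral, because it occurs in the cohomology of a local system with an $\ell$-adic lattice. By \cite{MM}, a Whittaker function of such a representation is $\overline\Z_\ell$-valued if its mirabolic restriction is. Thus $W$ is $A$-valued.
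\end{proof}

\end{document}
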